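\documentclass{article}
\usepackage{amssymb,amsthm,mathrsfs,mathtools,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qp}{\Q_p}
\newcommand{\Zp}{\Z_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Dcris}{D_{\mathrm{cris}}}
\newcommand{\HIw}{H^1_{\mathrm{Iw}}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
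\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\title{Signed $p$-adic $L$-functions for $\GL_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct bounded $p$-adic $L$-functions for cohomological cusp forms on $\GL_3/\Q$ at odd non-ordinary primes where the form is unramified with distinct Satake parameters. The weight is arbitrary and self-duality is not assumed. We show that the critical $L$-values are interpolated by a single class in the local Iwasawa cohomology of a three-dimensional crystalline representation, and that they determine the Hodge parameter of this representation.
\end{abstract}

\section{Introduction}

The two $p$-adic $L$-functions of a modular form at a good non-ordinary prime are unbounded. Pollack \cite{Pol}, Sprung \cite{Spr} and Lei--Loeffler--Zerbes \cite{LLZ} showed that they arise from two \emph{bounded} measures on multiplying by a matrix of local origin. The reason is that both are coordinates of the Perrin-Riou regulator of one class in local Iwasawa cohomology. Perrin-Riou's conjectures \cite{PR} lead one to expect such a structure for any motive; see \cite{BL} for a conditional theory of signed $p$-adic $L$-functions built on them. The constructions known to us in higher rank stay close to $\GL_2$. They concern symplectic representations of $\GL_{2n}$ which are ordinary outside a $\GL_2$-block \cite{Roc,LR}, symmetric powers of CM forms \cite{HL}, and symmetric squares \cite{BLV}. For a general regular algebraic cuspidal automorphic representation (RACAR) $\Pi$ of $\GL_3(\A)$, Loeffler--Williams \cite{LW} construct a bounded $p$-adic $L$-function in the nearly ordinary case. Dimitrakopoulou--Rockwood \cite{DR} attach a distribution of finite order to each refinement of small slope. This leaves open the existence of bounded $p$-adic $L$-functions for $\Pi$ at non-ordinary primes.

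Here we construct them. Let $\Pi$ have weight $(a,0,-a)$ and central character $\omega_\Pi$, put $k=a+1$, and let $p$ be odd. We assume:
\begin{itemize}
\item[(H)] $\Pi_p$ is unramified, its Satake parameters $\alpha_1,\alpha_2,\alpha_3$ are distinct, and $-k<v_p(\alpha_i)<k$ for all $i$.
\end{itemize}
The inequalities say precisely that $\Pi$ is nearly ordinary for neither maximal parabolic. Put $\beta_i=p^k\alpha_i$ and $h_i=v_p(\beta_i)$. The refinement $\alpha_i$ has small slope if $h_i<k$. For a Dirichlet character $\chi$ of conductor $p^n$, the Coates--Perrin-Riou factors are
\[
e_\infty(s)=2(2\pi \sqrt{-1})^{-s-k}\,\Gamma(s+k),\qquad
e_p(\alpha,\chi,s)=\begin{cases}G(\chi^{-1})(p^{1-s}\alpha)^{-n}&n\geq1,\\[2pt] \dfrac{1-p^{s-1}\alpha^{-1}}{1-p^{-s}\alpha}&n=0.\end{cases}
\]
We write $\mathcal{L}_V$ for the Perrin-Riou regulator of a crystalline representation $V$ of $\mathrm{Gal}(\overline{\Q}_p/\Qp)$. It sends $\HIw(\Qp,V)$ to $\Dcris(V)$-valued distributions on $\Zp^\times$. Finally, $\Omega_\Pi^-$ is the period of \cite{LW}.

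\begin{theoremA}
Assume (H). There exist a three-dimensional crystalline representation $V$ with Hodge--Tate weights $0,k,2k$ and Frobenius eigenvalues $\beta_i^{-1}$, a generator $\delta=\delta_1+\delta_2+\delta_3$ of $\Fil^0\Dcris(V)$, where $\varphi\delta_i=\beta_i^{-1}\delta_i$, and a class $z\in\HIw(\Qp,V)$ with the following property. For $\chi$ of $p$-power conductor and $0\leq l\leq a$,
\[
\int_{\Zp^\times}\chi^{-1}(x)x^l\,d\mathcal{L}_V(z)=\sum_{i=1}^3\left[e_\infty(s)\,e_p(\alpha_i,\chi,s)\,\frac{L^{(p)}(\Pi\times\chi,s)}{\Omega_\Pi^-}\right]_{s=l-a}\delta_i
\]
if $\omega_\Pi\chi(-1)=(-1)^{a-l}$, and the integral is zero otherwise.
\end{theoremA}

The values that occur are all the critical values of these twists in the left half of the critical strip. Choose an eigenbasis of $\Dcris(V)$ containing the non-zero $\delta_i$, and let $L_1,L_2,L_3$ be the coordinates of $\mathcal{L}_V(z)$.

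\begin{theoremB}
The data in Theorem A can be chosen so that the following hold.
\begin{enumerate}
\item At most one $\delta_i$ is zero. If $h_i<k$, then $\delta_i\neq0$ and $x^aL_i$ is the $p$-adic $L$-function of $(\Pi,\alpha_i)$ constructed in \cite{DR}, up to the choice of period.
\item There are bounded measures $L^{(1)},L^{(2)},L^{(3)}$ on $\Zp^\times$, not all zero, such that
\[
(L_1,L_2,L_3)^{t}=M_V\cdot(L^{(1)},L^{(2)},L^{(3)})^{t},
\]
where $M_V$ is a matrix of distributions depending only on $V$ and the eigenbasis.
\item If $\delta_i\neq0$, then $L_i$ has order $h_i$ and no smaller order. In particular, on some component of weight space it is non-zero and has infinitely many zeros.
\end{enumerate}
\end{theoremB}

Unlike in dimension two, the weights and Frobenius eigenvalues leave one continuous parameter for $V$. The filtration on $D^*=\Dcris(V)^*$ jumps at $0,k,2k$. Write a generator of $\Fil^{2k}D^*$ as $w_1+w_2+w_3$ with $\varphi w_i=\beta_iw_i$. The images of the $w_i$ in the line $D^*/\Fil^kD^*$ define the \emph{Hodge parameter}
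\[
c(V)=[c_1:c_2:c_3],\qquad c_1+c_2+c_3=0
\]
(cf.\ \cite{Din}). When no $c_i$ vanishes, it determines $V$.

\begin{theoremC}
All $V$ for which Theorem A holds have the same Hodge parameter $c(\Pi)$. If Satake parameters are numbered compatibly, then $c(\Pi)=c(\Pi^\vee)=c(\Pi\times\eta)$ for every Dirichlet character $\eta$ of conductor prime to $p$.
\end{theoremC}

\begin{remark}
One expects $V$ to be, up to duality and a Tate twist, the restriction to a decomposition group of the Galois representation of $\Pi$. We do not prove this. For generic filtrations, what remains is the equality of $c(\Pi)$ with the Hodge parameter on the Galois side. No global Galois representation is used below.
\end{remark}

\subsection{Outline of the construction}

The critical values prescribe three distributions $\mu_1,\mu_2,\mu_3$ on locally polynomial functions of degree $<k$. On characters of conductor $p^n$ these agree up to the factors $\beta_i^{-n}$. For $\GL_2$, such an agreement and a growth bound suffice to produce an Iwasawa class; see \cite{BB}. For $\GL_3$ they account only for the step from $0$ to $k$ of the filtration. The step from $k$ to $2k$ requires a linear relation between extensions of the $\mu_i$ in degrees $k\leq l<2k$, where there is no interpolation formula. Finding this relation is the main problem.

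We find it by treating $\Pi$ and $\Pi^\vee$ together. The Eisenstein classes used in \cite{LW}, combined with the integral of Bump--Friedberg \cite{BF}, give a linear form on the locally algebraic representation of $\GL_3(\Qp)$ attached to $\Pi$. It is bounded for the norm of completed cohomology, as in Emerton's treatment of modular symbols \cite{Eme05}. At the Borel refinement indexed by $(i,j)$, $i\neq j$, it restricts to a \emph{product} $\mu_i\otimes\nu_j$, where $\nu_j$ comes from $\Pi^\vee$.

The six refinements form a hexagon, with an edge for each refinement at a maximal parabolic. The same pattern governs the amalgamated principal series of Breuil--Herzig \cite{BH}. A binomial expansion (Lemma \ref{lem:binom}) splits each branching vector of degree $<2k$ into two pieces, one for each kind of edge. The alternating sum of the $\mu_i\otimes\nu_j$ therefore vanishes, up to the ambiguity in extending them to degree $<2k$. An alternating sum of products is a determinant, and its vanishing gives the required relation (Theorem \ref{thm:six}). The extended distributions then span a weakly admissible filtered $\varphi$-module, which defines $V$.

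\subsection{Structure of the paper}

Section \ref{sec:groups} contains the binomial identity and an extension theorem for bounded linear forms. Section \ref{sec:dist} studies distributions in one variable, and Section \ref{sec:ref} proves the relation between the six refinements. These three sections are local. Section \ref{sec:eis} constructs the global linear form. Theorems A and B are proved in Section \ref{sec:padicL}, and Theorem C in Section \ref{sec:dual}.

\subsection*{Notation}

We fix an isomorphism $\C\cong\overline{\Q}_p$. Coefficients lie in a finite extension $L/\Qp$ with ring of integers $\cO$, enlarged as needed. The cyclotomic character has Hodge--Tate weight $1$. The Hecke character $\hat\chi$ of a Dirichlet character $\chi$ sends a uniformiser at a good prime $\ell$ to $\chi(\ell)$. Gauss sums $G(\chi)$, Whittaker models and Fourier transforms $\hat f(u)=\int f(x)\mathbf e(ux)\,dx$ use the character $\mathbf e$ of $\A/\Q$ with $\mathbf e_\ell(\ell^{-n})=\exp(2\pi \sqrt{-1}/\ell^n)$. Both $\Z_\ell$ and $\Z_\ell^\times$ have volume $1$. A superscript on an $L$-function lists the omitted Euler factors.

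Hypothesis (H) gives $0<h_i<2k$ and $\sum h_i=3k$. Hence
\begin{equation}\label{eq:slopes}
\sum_i\max(h_i-k,0)<k.
\end{equation}
We also fix a root of unity $\epsilon$, to be specified in Section \ref{sec:eis}, and put $\beta_j'=p^k\alpha_j^{-1}\epsilon$. The slopes $2k-h_j$ of the $\beta'_j$ satisfy \eqref{eq:slopes} too.

\section{Algebraic groups and representations}\label{sec:groups}

\subsection{The Heisenberg group}

Let $N\subset\GL_3$ be the group of matrices
\[
n(x,y,z)=\begin{psmallmatrix}1&x&z\\&1&y\\&&1\end{psmallmatrix},
\]
and put $N_0=N(\Zp)$, $t_1=\mathrm{diag}(p,1,1)$ and $t_2=\mathrm{diag}(1,1,p^{-1})$. For $m\in\Z_{\geq0}^2$ write $t^m=t_1^{m_1}t_2^{m_2}$ and $N_m=t^mN_0t^{-m}$. Thus $N_m$ is defined by $p^{m_1}\mid x$, $p^{m_2}\mid y$ and $p^{m_1+m_2}\mid z$. Let $B^+$ be the monoid generated by $N_0,t_1,t_2$. A linear form on a $B^+$-module is \emph{bounded} if it is bounded on each $B^+$-orbit. We shall use the operators
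\[
T_r=\sum_{b=0}^{p-1}n(0,0,b)\,t_r\qquad(r=1,2).
\]

For $b=(b_1,b_2)\in(L^\times)^2$, let $I(b)$ be the space of locally constant functions on $N_0$ with the action
\[
(n\xi)(g)=\xi(n^{-1}g),\qquad (t_r\xi)(g)=b_r\,\xi(t_r^{-1}gt_r),
\]
functions being extended by zero outside $N_0$. The same formulae, with $b_1=b_2=p^a$, define an action on the polynomial functions $L[x,y,z]$ on $N$.

\subsection{Branching vectors}

For $m,m'\geq1$ put
\[
E(m,m')=\ker(\partial_x^{\,m})\cap\ker\big((\partial_y+x\partial_z)^{m'}\big)\subset L[x,y,z].
\]
The two derivations are the right derivatives along the simple roots. By the Borel--Weil theorem and the standard presentation of a highest weight module, $E(m,m')$ is, up to twist, the irreducible representation of $\GL_3$ with Dynkin labels $(m-1,m'-1)$. In particular it is finite-dimensional and $B^+$-stable. Set
\[
E=E(k,k),\qquad E_1=E(2k,k),\qquad E_2=E(k,2k).
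\]
Then $E_1\cap E_2=E$, and $E$ is the representation of highest weight $(a,0,-a)$.

\begin{lemma}\label{lem:binom}
We have $x^ly^{l'}\in E(m,m')$ for $l<m$ and $l'<m'$. Moreover, $x^ly^{l'}\in E_1+E_2$ for all $l,l'<2k$.
\end{lemma}
\begin{proof}
Put $z'=xy-z$. The derivation $\partial_x$ kills $y$ and $z$, and its square kills $x$ and $z'$. The derivation $\partial_y+x\partial_z$ kills $x$ and $z'$, and its square kills $y$ and $z$. So a monomial of degree $<m$ in $x,z'$ times a monomial of degree $<m'$ in $y,z$ lies in $E(m,m')$. This proves the first claim. In
\[
(xy)^{2k-1}=\sum_{r=0}^{2k-1}\binom{2k-1}{r}z^r(z')^{2k-1-r},
\]
the terms with $r<k$ lie in $E_1$ and the others lie in $E_2$. The $N_0$-translates of $(xy)^{2k-1}$ span all the $x^ly^{l'}$ with $l,l'<2k$.
\end{proof}

Let $\jmath:\GL_2\to\GL_3$ be the embedding in the four corners. For $l,l'<k$, the vector $x^ly^{l'}\in E$ is a highest weight vector for $\jmath(\GL_2)$, of weight $(a-l,\,l'-a)$.

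\subsection{Extending bounded forms}

\begin{proposition}\label{prop:extend}
Every bounded linear form on $I(b)\otimes E$ extends to a bounded linear form on $I(b)\otimes(E_1+E_2)$.
\end{proposition}
\begin{proof}
Let $Q$ be a subquotient of $E_1+E_2$, with an $N_0$-stable lattice $Q^\circ$. Let $C_m(Q)\subset I(b)\otimes Q$ be the space of $Q$-valued functions on $N_0/N_m$. We norm it so that its unit ball is $\bigoplus_{n\in N_0/N_m}nt^m(1\otimes Q^\circ)$, and give $C(Q)=\bigoplus_mC_m(Q)$ the supremum norm. The inclusions $C_m\subset C_{m+(1,0)}$ and $C_m\subset C_{m+(0,1)}$ define commuting bounded operators $S_1,S_2$. Let $K(Q)$ be the Koszul complex
\[
C(Q)^*\longrightarrow C(Q)^*\oplus C(Q)^*\longrightarrow C(Q)^*
\]
of the transposes of $S_1-1$ and $S_2-1$ on the continuous dual. Since $1\otimes Q$ generates $I(b)\otimes Q$, the group $H^0(K(Q))$ is the space of bounded forms on $I(b)\otimes Q$. Changing $Q^\circ$ gives an equivalent norm, so $Q\mapsto K(Q)$ is exact. Now $(E_1+E_2)/E$ is a successive extension of characters. It therefore suffices to show that $H^1(K(Q))=0$ when $\dim Q=1$.

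In that case, rescaling each $C_m(Q)$ identifies the unit ball of $C(Q)$ with $C^\circ=\bigoplus_m\mathrm{Maps}(N_0/N_m,\cO)$. Up to non-zero scalars, the two operators become $S_r^\circ-b_r'$, where the $S_r^\circ$ are the inclusions and $b_r'\in L^\times$. If some $|b'_r|>1$, the corresponding operator on the dual is invertible and $K(Q)$ is exact.

Suppose $b'_1,b'_2\in\cO$. For $m\geq(1,1)$, the groups $N_{m-(1,0)}$ and $N_{m-(0,1)}$ generate $N_{m-(1,1)}$. So a function invariant under the first two is invariant under the third, whatever the coefficient ring. Hence $(S_1^\circ,S_2^\circ)$ is a regular sequence on the reduction of $C^\circ$ modulo a uniformiser. The graded pieces of $C^\circ$ are finite free over $\cO$, so $C^\circ$ is a free $\cO[S_1^\circ,S_2^\circ]$-module. The Koszul complex of the $S_r^\circ-b_r'$ on $C^\circ$ thus resolves a free $\cO$-module, and it splits over $\cO$. Its dual has no $H^1$.
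\end{proof}

\section{$p$-adic distributions}\label{sec:dist}

\subsection{Spaces of functions and distributions}

Let $\LC$ be the space of locally constant functions on $\Zp$, and $\LC_0$ the subspace of functions with Haar integral zero. Let $\LP^m$ and $\LP_0^m$ be their tensor products with the polynomials of degree $<m$. Put
\[
(\tau_bf)(x)=f(x-b)\quad(b\in\Zp),\qquad(\sigma f)(x)=\one_{p\Zp}(x)f(x/p),\qquad g_0=\one_{1+p\Zp}-\one_{p\Zp}.
\]
The $\tau_b\sigma^n1$ span $\LC$, and the $\tau_b\sigma^ng_0$ span $\LC_0$. For $\beta\in L^\times$, let $\theta_\beta$ be the operator on $\LP_0^m$ which multiplies $\zeta^xx^l$ by $\beta^n$ when the root of unity $\zeta$ has order $p^n>1$. It is defined over $L$, commutes with $\tau_b$, and satisfies
\begin{equation}\label{eq:theta}
\theta_\beta\sigma=\beta\,\sigma\theta_\beta.
\end{equation}

Let $\|\cdot\|_\beta$ be the gauge seminorm on $\LP^{2k}$ of the $\cO$-span of the $\beta^n\tau_b\sigma^nx^l$. Let $\|\cdot\|_\circ$ be the gauge seminorm on $\LP_0^{2k}$ of the $\cO$-span of the $\tau_b\sigma^n(g_0x^l)$. Here $n\geq0$, $b\in\Zp$ and $l<2k$. Write $\sD_\beta$ and $\sJ$ for the dual Banach spaces. By \eqref{eq:theta} there is a continuous map
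\[
J:\sD_\beta\to\sJ,\qquad J\mu=\mu\circ\theta_\beta.
\]
We call a linear form $\mu$ \emph{homogeneous} (for $\beta$) if $\beta\,\mu\circ\sigma=\mu$.

Let $\rho_N=|\zeta-1|$ for $\zeta$ of order $p^N$. A power series $A$ converging on the open unit disc has \emph{order $h$} if $|A|_{\rho_N}=O(p^{hN})$. We use the theorem of Amice--V\'elu and Vi\v{s}ik in the form given in \cite[\S II.3]{Col}. Let $h=v_p(\beta)$ lie in $[0,2k)$. Then $\sD_\beta$ is the space of distributions $\mu$ on $\Zp$ whose Amice transform $A_\mu=\int(1+X)^xd\mu$ has order $h$. If $h<k$, such a $\mu$ is determined by its restriction to $\LP^k$.

We abbreviate $\sD_{\beta_i}$ and $\theta_{\beta_i}$ to $\sD_i$ and $\theta_i$, and extend $J$ additively to $\bigoplus_i\sD_i$. Let $\sN_i\subset\sD_i$ be the space of forms vanishing on $\LP^k$, and put $\sN=J(\bigoplus_i\sN_i)$. Primes denote the same objects for the $\beta'_j$. Everything in this section applies to them as well.

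\subsection{Counting zeros}

We say that a power series vanishes to order $m$ \emph{at level $n$} if it vanishes to order at least $m$ at $\zeta-1$ for every $\zeta$ of order $p^n$.

\begin{lemma}\label{lem:zeros}
Let $A_1,\dots,A_d$ be linearly independent power series of orders $r_1,\dots,r_d$. Let $(m_n)$ be a bounded sequence of non-negative integers with $\sum_{n\leq N}m_n\geq mN-O(1)$. Suppose that, for each $n$, the span of the $A_s$ has a basis whose members vanish at level $n$ to orders adding up to $m_n$. Then $m\leq r_1+\dots+r_d$.
\end{lemma}
\begin{proof}
For $\gamma_1,\dots,\gamma_d\in\Zp^\times$ put $\Delta=\det\big(A_s((1+X)^{\gamma_{s'}}-1)\big)_{s,s'}$. Choose a basis of the span with distinct vanishing orders $e_s$ at $X=0$. This shows that $\Delta\neq0$ as soon as $\det(\gamma_{s'}^{e_s})\neq0$, which we arrange. The series $\Delta$ has order $\sum r_s$ and vanishes to order $m_n$ at level $n$. Jensen's formula gives
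\[
\log_p|\Delta|_{\rho_N}\geq\sum_{n\leq N}m_n(1-p^{n-N})-O(1)\geq mN-O(1),
\]
where $\log_p$ is the real logarithm to base $p$.
\end{proof}

Let $\sW=\bigoplus\sW_i$, where $\sW_i\subset\sD_i$ is a finite-dimensional space of homogeneous distributions. Let $\varphi$ act on $\sW_i$ by $\beta_i$. For $0\leq m\leq2k$ put
\[
\Fil^m\sW=\{w: Jw\text{ vanishes on }\LP_0^m\},
\]
and put $\Fil^{2k+1}\sW=0$. For $m\le 2k$, the definition of $\theta_i$ gives
\begin{equation}\label{eq:fil}
w\in\Fil^m\sW\iff A_{\varphi^nw}\text{ vanishes to order $m$ at level $n$, for all }n\geq1.
\end{equation}

\begin{corollary}\label{cor:HN}
We have $t_H(\sW):=\sum_{m\geq1}\dim\Fil^m\sW\ \leq\ t_N(\sW):=\sum_ih_i\dim\sW_i$.
\end{corollary}
\begin{proof}
The $\sW_i$ lie in distinct eigenspaces for $\mu\mapsto\mu\circ\sigma$, so $w\mapsto A_w$ is injective on $\sW$. Apply $\varphi^n$ to a basis adapted to the filtration, and use Lemma \ref{lem:zeros} with $m_n=t_H(\sW)$.
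\end{proof}

\begin{proposition}\label{prop:closed}
The map $J:\bigoplus_i\sN_i\to\sJ$ is injective, and its image $\sN$ is closed.
\end{proposition}
\begin{proof}
Suppose $Ju=0$, and that $I=\{i:u_i\neq0\}$ is non-empty. For $i\in I$ we have $h_i\geq k$ and $A_{u_i}=\log(1+X)^kG_i$, with $G_i$ of order $h_i-k$. The series $\sum_{i\in I}\beta_i^nG_i$ vanishes to order $k$ at level $n$. Let $d$ be the dimension of the span of the $G_i$. By Vandermonde, this series is non-zero for at least $d$ out of any $|I|$ consecutive values of $n$. So Lemma \ref{lem:zeros} applies with $m=kd/|I|$.

There is a basis among the $G_i$ whose orders add up to at most $\frac{d}{|I|}\sum_{i\in I}(h_i-k)$. This is clear if $d=1$ or $d=|I|$. In the remaining case $|I|=3$, and all the $h_i$ equal $k$. The lemma now gives $k\leq\sum_{i\in I}(h_i-k)$, contradicting \eqref{eq:slopes}.

If the image is not closed, there are $u^{(e)}$ of norm $1$ with $Ju^{(e)}\to0$. For each $e$, choose $i,n,b,l$ with $|\beta_i^nu_i^{(e)}(\tau_b\sigma^nx^l)|=1$. Replace every component $u_{i'}^{(e)}$ by $\beta_{i'}^nu^{(e)}_{i'}\circ\tau_b\sigma^n$. This preserves $\sN_{i'}$ and does not increase norms. By \eqref{eq:theta} it replaces $Ju^{(e)}$ by $(Ju^{(e)})\circ\tau_b\sigma^n$, which still tends to zero. We may thus assume $n=b=0$. Since $\LP^{2k}$ has countable dimension and $\cO$ is compact, a subsequence converges pointwise. Its limit is a non-zero element of $\bigoplus\sN_i$ killed by $J$, a contradiction.
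\end{proof}

\subsection{Compatible triples}

\begin{definition}
A \emph{compatible triple} $\mu=(\mu_1,\mu_2,\mu_3)$ consists of linear forms on $\LP^k$, homogeneous for $\beta_1,\beta_2,\beta_3$ respectively, such that $\mu_i\circ\theta_i$ is non-zero and independent of $i$. It is \emph{tempered} if each $\mu_i$ extends to some $\tilde\mu_i\in\sD_i$. In that case put
\[
C(\mu)=\Big\{c\in L^3:\sum_ic_iJ\tilde\mu_i\in\sN\Big\}.
\]
\end{definition}

This space does not depend on the extensions. Restricting to $\LP^k_0$ shows that $\sum c_i=0$ for $c\in C(\mu)$. By Proposition \ref{prop:closed}, each $c\in C(\mu)$ determines a unique $w(c)=(w_i(c))\in\bigoplus\sD_i$ with
\begin{equation}\label{eq:w}
w_i(c)|_{\LP^k}=c_i\mu_i,\qquad Jw(c)=0.
\end{equation}
The triple $(\beta_iw_i(c)\circ\sigma)_i$ also satisfies \eqref{eq:w}, so each $w_i(c)$ is homogeneous.

\begin{proposition}\label{prop:dim}
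For a tempered compatible triple, $\dim C(\mu)\leq1$.
\end{proposition}
\begin{proof}
Otherwise $C(\mu)$ is the plane $\sum c_i=0$. Then $\sW_i=\{w_i(c):c\in C(\mu)\}$ has dimension $d_i\in\{1,2\}$. Let $d=\sum d_i$. Compatibility gives $\dim\Fil^k\sW\geq d-1$, and \eqref{eq:w} gives $\dim\Fil^{2k}\sW\geq2$. Hence $t_H(\sW)\geq kd+k$. On the other hand, by \eqref{eq:slopes},
\[
t_N(\sW)=kd+\sum_i(d_i-1)(h_i-k)<kd+k.
\]
This contradicts Corollary \ref{cor:HN}.
\end{proof}

\section{Refinements}\label{sec:ref}

\subsection{Eigenvectors and Whittaker functions}\label{sec:whit}

Let $v_0\in\Pi_p$ be the spherical vector whose Whittaker function is $1$ at the identity, and let $\pi$ be the $L$-span of its translates. For $v\in\pi$, write $W_v(u,u')$ for the value of its Whittaker function at $\mathrm{diag}(u,1,1/u')$.

The Iwahori invariants of $\pi$ have a basis $(v_{ij})_{i\neq j}$ of eigenvectors for $U_r=[N_0t_rN_0]$, $r=1,2$, with eigenvalues $p\alpha_i$ and $p\alpha_j^{-1}$. The eigenvector equations give
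\[
W_{v_{ij}}(u,u')=W_{v_{ij}}(1,1)\,|uu'|\,\alpha_i^{v_p(u)}\alpha_j^{-v_p(u')}\one_{\Zp}(u)\one_{\Zp}(u').
\]
By the Casselman--Shalika and Weyl character formulae, all six of these exponentials occur in $W_{v_0}$. Hence $W_{v_{ij}}(1,1)\neq0$, and we normalise it to be $1$.

Put $I_{ij}=I(p\alpha_i,p\alpha_j^{-1})$. There is a unique $B^+$-map $\iota_{ij}:I_{ij}\to\pi$ sending $1$ to $v_{ij}$. For $f,g\in\LC$, let $f\otimes g\in I_{ij}$ be the function $f(x)g(y)$. On these functions $T_1$ acts as $p\alpha_i(\sigma\otimes1)$ and $T_2$ as $p\alpha_j^{-1}(1\otimes\sigma)$. Applying these operators and translations to $1\otimes 1$, we find
\begin{equation}\label{eq:whit}
W_{\iota_{ij}(f\otimes g)}(u,u')=\hat f(u)\,\hat g(u')\,|uu'|\,\alpha_i^{v_p(u)}\alpha_j^{-v_p(u')}.
\end{equation}

\begin{lemma}\label{lem:match}
For $f\in\LC$ and $g\in\LC_0$, the vector $\iota_{ij}(f\otimes\theta_j'g)$ is independent of $j\neq i$, and the vector $\iota_{ij}(\theta_ig\otimes f)$ is independent of $i\neq j$.
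\end{lemma}
\begin{proof}
The two claims are symmetric, and we prove the first. By \eqref{eq:theta}, $T_2$ sends $f\otimes\theta'_jg$ to $f\otimes\theta'_j\sigma g$ times a scalar independent of $j$. Using $N_0$, $T_1$ and $T_2$, we reduce to $f=1$ and $g=g_0$. The two vectors are then a common multiple of $Rv_{ij}$ and $Rv_{ij'}$, where $R=(n(0,1,0)-1)T_2$. By \eqref{eq:whit}, their Whittaker functions have the same non-zero restriction to the points $\mathrm{diag}(u,1,1/u')$. It is therefore enough to show that they are linearly dependent.

Let $N'=\{n(x,0,z)\}$. Both vectors are fixed by $N'(\Zp)$, and are eigenvectors for $[N'(\Zp)t_1N'(\Zp)]$ with eigenvalue $p\alpha_i\neq0$. Any $N'(\Zp)$-fixed vector that dies in the Jacquet module $\pi_{N'}$ is killed by a power of this operator. So we may check linear dependence in $\pi_{N'}$.

As the Satake parameters are distinct, the relevant $t_1$-eigenspace of $\pi_{N'}$ is an unramified principal series of $\GL_2(\Qp)$. The images of $v_{ij}$ and $v_{ij'}$ lie in its two-dimensional space of Iwahori invariants. There $R$ acts as $p(n(0,1,0)-1)t_2$, which kills the translate of the spherical vector by $t_2^{-1}$. So $R$ has rank at most one on that space.
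\end{proof}

\subsection{The six-term relation}

\begin{theorem}\label{thm:six}
Let $\mu$ and $\nu$ be compatible triples for $(\beta_i)$ and $(\beta_j')$. Suppose there is a bounded linear form $\Xi$ on $\pi\otimes E$ such that
\begin{equation}\label{eq:product}
\Xi\big(\iota_{ij}(f\otimes g)\otimes x^ly^{l'}\big)=\mu_i(fx^l)\,\nu_j(gy^{l'})
\end{equation}
for all $i\neq j$, all $f,g\in\LC$ and all $l,l'<k$. Then $\mu$ and $\nu$ are tempered, and $C(\mu)=C(\nu)$ is a line.
\end{theorem}
\begin{proof}
Consider bilinear forms $A$ on $\LP^{2k}\times\LP_0^{2k}$ which are bounded for $(\|\cdot\|_{\beta_i},\|\cdot\|_\circ)$ and vanish on $\LP^k\times\LP^{2k}_0$. Symmetrically, consider forms $B$ on $\LP_0^{2k}\times\LP^{2k}$ which are bounded for $(\|\cdot\|_\circ,\|\cdot\|_{\beta'_j})$ and vanish on $\LP_0^{2k}\times\LP^k$. Call a form on $\LP_0^{2k}\times\LP_0^{2k}$ \emph{negligible} if it is a sum of forms $A\circ(\theta_i\otimes1)$ and $B\circ(1\otimes\theta_j')$, with $i$ and $j$ varying.

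\emph{Step 1: one refinement.} By Proposition \ref{prop:extend}, $\Xi\circ(\iota_{ij}\otimes1)$ extends to a bounded form $\Xi_{ij}$ on $I_{ij}\otimes(E_1+E_2)$. By Lemma \ref{lem:binom} this space contains $\LP^{2k}\otimes\LP^{2k}$, on which $T_1$ and $T_2$ act as $\beta_i(\sigma\otimes1)$ and $\epsilon^{-1}\beta_j'(1\otimes\sigma)$. The restriction $F_{ij}$ of $\Xi_{ij}$ to this subspace is therefore bounded for $(\|\cdot\|_{\beta_i},\|\cdot\|_{\beta'_j})$. Fixing one argument in \eqref{eq:product} shows that $\mu$ and $\nu$ are tempered. Choose extensions $\tilde\mu_i$ and $\tilde\nu_j$.

View $F_{ij}-\tilde\mu_i\otimes\tilde\nu_j$ as a bounded map $\LP^{2k}\to\sD_j'$. It sends $\LP^k$ into $\sN_j'$. Closed subspaces of $L$-Banach spaces are complemented, so its restriction to $\LP^k$ extends to a bounded map $\LP^{2k}\to\sN_j'$. The difference of the two maps vanishes on $\LP^k$. It follows that
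\begin{equation}\label{eq:step1}
F_{ij}\circ(\theta_i\otimes\theta_j')-J\tilde\mu_i\otimes J\tilde\nu_j\quad\text{is negligible.}
\end{equation}

\emph{Step 2: the alternating sum.} Put $\sgn(i,j)=1$ if $j\equiv i+1\bmod3$, and $\sgn(i,j)=-1$ if $j\equiv i-1\bmod 3$. Let $Y_i\subset\bigoplus_{j\neq i}I_{ij}$ be the $B^+$-submodule of pairs $(\xi_j)$ whose two members have the same image in $\pi$. The form
\[
(\xi_j)\otimes q\longmapsto\sum_{j\neq i}\sgn(i,j)\,\Xi_{ij}(\xi_j\otimes q)
\]
on $Y_i\otimes E_1$ is bounded, and it vanishes on $Y_i\otimes E$. Since $E_1/E=(E_1+E_2)/E_2$, it defines a bounded form on $Y_i\otimes(E_1+E_2)$ which vanishes on $Y_i\otimes E_2$. Let $A_i$ be the pullback of this form along
\[
\LP^{2k}\otimes\LP_0^{2k}\to Y_i\otimes(E_1+E_2),\qquad fx^l\otimes gy^{l'}\mapsto(f\otimes\theta_j'g)_j\otimes x^ly^{l'}.
\]
This map is well defined by Lemmas \ref{lem:binom} and \ref{lem:match}. It is $N_0$-equivariant, and carries $\beta_i(\sigma\otimes1)$ and $\epsilon^{-1}(1\otimes\sigma)$ to $T_1$ and $T_2$. So $A_i$ is bounded for $(\|\cdot\|_{\beta_i},\|\cdot\|_\circ)$. It vanishes on $\LP^k\otimes\LP_0^{2k}$, because $x^ly^{l'}\in E_2$ for $l<k$. Define $B_j$ symmetrically, exchanging $E_1$ with $E_2$ and summing over $i\neq j$ with the signs $\sgn(i,j)$.

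Now take $f,g\in\LC_0$, and write $x^ly^{l'}=q_1+q_2$ with $q_r\in E_r$. At $fx^l\otimes gy^{l'}$, the forms $\sum_iA_i\circ(\theta_i\otimes1)$ and $\sum_jB_j\circ(1\otimes\theta_j')$ take the values
\[
\sum_{i\neq j}\sgn(i,j)\,\Xi_{ij}\big((\theta_if\otimes\theta_j'g)\otimes q_r\big)
\]
for $r=1$ and $r=2$ respectively. Their sum is thus $\sum\sgn(i,j)F_{ij}\circ(\theta_i\otimes\theta_j')$. Together with \eqref{eq:step1}, this shows that
\begin{equation}\label{eq:hex}
\sum_{i\neq j}\sgn(i,j)\,J\tilde\mu_i\otimes J\tilde\nu_j\quad\text{is negligible.}
\end{equation}

\emph{Step 3: contraction.} By Proposition \ref{prop:closed}, $\sJ/\sN'$ is a Banach space. By Proposition \ref{prop:dim}, the three classes $J\tilde\nu_j$ in it are not all equal. Choose a continuous form $\Psi$ on $\sJ/\sN'$ such that the numbers $y_j=\Psi(J\tilde\nu_j)$ are not all equal. Applying $\Psi$ in the second variable kills every $B\circ(1\otimes\theta_j')$, and sends every $A\circ(\theta_i\otimes1)$ into $J\sN_i$. So \eqref{eq:hex} gives
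\[
0\neq c=(y_2-y_3,\ y_3-y_1,\ y_1-y_2)\in C(\mu).
\]
By Proposition \ref{prop:dim}, $C(\mu)=Lc$. By symmetry, $C(\nu)$ is also a line. It is orthogonal to both $(1,1,1)$ and $(y_1,y_2,y_3)$, so it equals $Lc$.
\end{proof}

\section{Eisenstein classes and the Bump--Friedberg integral}\label{sec:eis}

\subsection{The triple attached to $\Pi$}

For $f\in\LC$ and $0\le l\le a$, define
\begin{equation}\label{eq:mu}
\mu_i^\Pi(fx^l)=\frac{e_\infty(l-a)}{\Omega_\Pi^-}\sum_\chi\left[L^{(p)}(\Pi\times\chi,s)\int_{\Qp^\times}\hat f(u)\,\alpha_i^{v_p(u)}\hat\chi_p(u)|u|^s\,d^\times u\right]_{s=l-a}.
\end{equation}
Here $\chi$ runs over the characters of $p$-power conductor with $\omega_\Pi\chi(-1)=(-1)^{a-l}$. The sum is finite and each bracket is entire. For $f=\chi^{-1}\one_{\Zp^\times}$ the integral is $e_p(\alpha_i,\chi,s)$. So on $\Zp^\times$ the form $\mu_i^\Pi$ takes the values which appear in Theorem A.

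We have $\widehat{\sigma f}(u)=p^{-1}\hat f(pu)$, and $\widehat{\theta_if}(u)=\beta_i^{-v_p(u)}\hat f(u)$ for $f\in\LC_0$. Also
\begin{equation}\label{eq:nonzero}
L(\Pi\times\chi,l-a)\neq0
\end{equation}
for every $\chi$ in the sum, by the functional equation and the non-vanishing on $\mathrm{Re}(s)\geq1$ \cite{JS76}. Hence $\mu^\Pi$ is a compatible triple, for the moment with values in $\overline{\Q}_p$.

Let $\eta$ be a Dirichlet character of conductor prime to $p$ whose order is not a power of $p$. Put $\epsilon=\eta(p)$, and let $\Sigma$ be the set of primes at which $\Pi$ or $\eta$ ramifies. Let $\nu$ be defined by \eqref{eq:mu} for $\Pi^\vee\times\eta$, with the Euler factors at $\Sigma$ omitted as well. For a given $l$, this introduces a zero for only finitely many $\chi$. So $\nu$ is a compatible triple for $(\beta_j')$. The rest of this section proves the following.

\begin{theorem}\label{thm:global}
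For $L$ large enough, $\mu^\Pi$ and $\nu$ take values in $L$, and there is a bounded linear form $\Xi$ on $\pi\otimes E$ satisfying \eqref{eq:product} for them.
\end{theorem}

\subsection{Test data and the global integral}

For $\ell\in\Sigma$, choose a Whittaker function $W^\circ_\ell$ of $\Pi_\ell$ with $\int W_\ell^\circ(u,1)|u|^{s-1}d^\times u=L(\Pi_\ell,s)$, as we may by \cite{JPSS}. Integrate its translates by $n(0,y,0)$ against a suitable Schwartz function of $y$. This gives $W_\ell$ with
\[
W_\ell(u,u')=W^\circ_\ell(u,1)\one_{O_\ell}(u'),
\]
where $O_\ell\subset\Z_\ell^\times\cap\ker\hat\eta_\ell$ is a small open subgroup. Put $\Phi_\ell(x,y)=\one_{\ell^M\Z_\ell}(x)\hat\eta_\ell^{-1}(y)\one_{\Z_\ell^\times}(y)$, with $M$ large. At the other primes $\ell\neq p$ take spherical data. At $p$ take $\Phi_{p,t}=\one_{(0,1)+p^t\Zp^2}$ and a vector $v\in\pi$ fixed by
\[
K_t=\{g\in\GL_3(\Zp):g\equiv n(0,0,*)\bmod p^t\}.
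\]
Every $v$ fixed by $Z_0=\{n(0,0,z):z\in\Zp\}$ is fixed by $K_t$ for large $t$.

Let $\omega=\hat\chi\|\cdot\|^s$ and $\omega'=\hat\eta\hat\chi'\|\cdot\|^{s'}$, with $\chi,\chi'$ of $p$-power conductor. Let $\mathcal E$ be the Eisenstein series on $\GL_2$ formed from the section
\[
\mathbf f(g)=\omega(\det g)\int_{\A^\times}\Phi((0,b)g)\,\omega\omega'(b)\,d^\times b.
\]
It is entire in $(s,s')$, because $\eta\chi\chi'$ is ramified. For $\phi\in\Pi$, the constant term of $\phi$ along the centre of $N$ is the sum of the translates of $W_\phi$ by $\mathrm{diag}(\Q^\times,1,\Q^\times)$. Unfolding therefore gives, for $\mathrm{Re}(s),\mathrm{Re}(s')\gg0$, the identity of Bump--Friedberg \cite{BF}:
\begin{equation}\label{eq:BF}
\int_{\GL_2(\Q)\backslash\GL_2(\A)}\phi(\jmath g)\,\mathcal E(g)\,dg=\int_{N_{\GL_2}(\A)\backslash\GL_2(\A)}W_\phi(\jmath g)\,\mathbf f(g)\,dg.
\end{equation}

The right side is an Euler product. At a spherical prime put $X=\omega_\ell(\ell)$ and $Y=\omega'_\ell(\ell)$. By the Casselman--Shalika formula and Pieri's rule, the local factor is
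\[
(1-XY)^{-1}\sum_{m,n\geq0}\mathrm{ch}_{(m,0,-n)}(\Pi_\ell)X^mY^n=L(\Pi_\ell\times\chi,s)\,L(\Pi_\ell^\vee\times\eta\chi',s'),
\]
where $\mathrm{ch}$ denotes an irreducible character evaluated at the Satake parameters. For $\ell\in\Sigma\cup\{p\}$, the restriction of $\mathbf f_\ell$ to $\GL_2(\Z_\ell)$ is supported on the matrices which are upper triangular modulo $\ell^M$, respectively $p^t$. The local factor is then a volume times
\[
M_\ell(W_\ell)=\iint W_\ell(u,u')\,\omega_\ell(u)\,\omega_\ell'(u')\,|uu'|^{-1}d^\times u\,d^\times u'.
\]
For $\ell\in\Sigma$ this is a non-zero constant times $L(\Pi_\ell\times\chi,s)$. At $p$ the volume is a constant times $p^{-2t}$.

\subsection{Betti--Eisenstein classes}

We recall the results of Be\u{\i}linson and Kings \cite{Kin}, as stated in \cite[\S5]{LW}. For $j\geq0$, the Schwartz function $\Phi^{(p)}\Phi_{p,t}$ defines a class $\Eis^j_t$ in $H^1$ of a modular curve of level $\Gamma_1(p^t)$ at $p$. Its coefficients are the representation of highest weight $(0,-j)$. It is represented by the Eisenstein series of weight $j+2$ attached to this Schwartz function, at the point $s+s'=-j$ in our notation. For $c>1$ prime to $6p$ and to the level, there are integral classes ${}_c\Eis^j_t$ such that
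\[
{}_c\Eis_t^j=\Big(c^2-c^{-j}\begin{psmallmatrix}c&\\&c\end{psmallmatrix}^{-1}\Big)\Eis_t^j\quad\text{after inverting }p,\qquad {}_c\Eis_t^j\equiv{}_c\Eis_t^0\otimes e_j\bmod p^t.
\]
Here the matrix acts at the primes not dividing $c$, and $e_j$ is the standard highest weight vector. The congruence is Kings' moment formula read modulo $p^t$.

Given $t$, choose $c\equiv1\bmod p^t$ with $\eta(c)-1\in\cO^\times$. The smoothing operator is then the unit $c^2-c^{-j}\eta(c)^{\pm1}$, which is independent of $j$ modulo $p^t$. Dividing by it, we may regard the $\Eis_t^j$ themselves as integral classes satisfying the same congruence.

\subsection{Constructing the linear form}\label{sec:form}

Fix a neat tame level $K^p$ which fixes the Whittaker data and whose preimage under $\jmath$ fixes $\Phi^{(p)}$. Let $Y_t$ be the five-dimensional locally symmetric space of $\GL_3$ of level $K^pK_t$. Fix a generator $\zeta_\infty$ of the degree two relative Lie algebra cohomology of $\Pi_\infty\otimes E^\vee$. For $L$ large enough, our data give a $\GL_3(\Qp)$-equivariant map $v\mapsto[v]$ from $\pi$ to compactly supported cohomology, with $[v]\in H^2_c(Y_t,E^\vee)$ when $K_t$ fixes $v$; see \cite[\S3]{LW}.

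The three-manifold $\GL_2(\Q)\backslash\GL_2(\A)/\jmath^{-1}(K^pK_t)\mathrm{SO}_2(\R)$ maps properly to $Y_t$. Let $X_t$ be the union of its components on which
\[
\det g\in\Q^\times\,\R_{>0}\,(1+p^t\Zp)\textstyle\prod_{\ell\neq p}\Z_\ell^\times.
\]
Let $q=x^ly^{l'}$ with $l,l'<k$, and put $j=2a-l-l'$. Pull $\Eis^j_t$ back to $X_t$ and multiply it by the canonical section of $\det^{a-l}$, which on $X_t$ is $1$ modulo $p^t$. Then apply the $\GL_2$-map to $E$ which sends the highest weight vector to $q$. We obtain
\begin{equation}\label{eq:cong}
\Eis_t(q)\in H^1(X_t,E_\cO),\qquad \Eis_t(q)\equiv\Eis_t^0\otimes q\bmod p^t,
\end{equation}
where $E_\cO\subset E$ is a large $\GL_3(\Zp)$-stable lattice independent of $t$.

Let $\mathrm{pr}$ be the projector on $\pi\otimes E$ onto the subspace where $\mathrm{diag}(-1,1,1)$ acts by $\omega_\Pi(-1)$ and $\mathrm{diag}(1,1,-1)$ acts by $\omega_\Pi\eta(-1)$. For $v\in\pi^{Z_0}$ write $\mathrm{pr}(v\otimes q)=v'\otimes q$, and put
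\[
\Xi(v\otimes q)=\int_{X_t}\jmath^*[v']\cup\Eis_t(q)\qquad(t\gg0).
\]

We write the cup product as an integral of differential forms, as in \cite[\S7]{LW}. Passing to a fixed Haar measure contributes a constant times $p^{3t}$. Expanding the indicator function of $X_t$ in the characters $\hat\chi\circ\det$ contributes a constant times $p^{-t}$. Decomposing the Eisenstein series by central character introduces a sum over $\chi'$. Each term is a fixed linear combination, over the components of $\zeta_\infty$, of integrals \eqref{eq:BF} at $(s,s')=(l-a,l'-a)$. The powers of $p^t$ cancel against the local volume at $p$, and we obtain
\begin{equation}\label{eq:value}
\Xi(v\otimes q)=C\,Z_\infty(l,l')\sum_{\chi,\chi'}\Big[L^{(p)}(\Pi\times\chi,s)\,L^{(\Sigma,p)}(\Pi^\vee\times\eta\chi',s')\,M_p(W_v)\Big]_{s=l-a,\ s'=l'-a}.
\end{equation}
The constant $C\neq0$ is independent of $t,v,l,l'$. The projector restricts the sum to
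\[
\omega_\Pi\chi(-1)=(-1)^{a-l},\qquad\omega_\Pi\eta\chi'(-1)=(-1)^{a-l'}.
\]
These conditions fix $\omega_\infty$ and $\omega'_\infty$. So the archimedean factor $Z_\infty(l,l')$ depends only on $(\Pi_\infty,\zeta_\infty,l,l')$, and not on $p$. The archimedean integral is holomorphic at the point in question. Indeed the global integral is, and by \eqref{eq:whit} and \eqref{eq:nonzero} the bracket is holomorphic and non-zero there for suitable $v$ and very ramified $\chi,\chi'$. Formula \eqref{eq:value} shows in particular that $\Xi$ does not depend on $t$.

\begin{lemma}\label{lem:bounded}
The form $\Xi$ extends to a bounded linear form on $\pi\otimes E$.
\end{lemma}
\begin{proof}
By \cite[\S2]{Eme06}, the map $v\mapsto[v]$ induces a $\GL_3(\Qp)$-equivariant map from $\pi\otimes E$ to the completed cohomology $\widetilde H^2_c(K^p,\cO)\otimes L$. This gives an invariant seminorm on $\pi\otimes E$. By Hahn--Banach, it suffices to show that $\Xi$ is integral on each $w=\sum_qv_q\otimes q$ in the unit ball, where $v_q\in\pi^{Z_0}$ and $q$ runs over the monomials above. As $p$ is odd, we may assume $w=\mathrm{pr}(w)$.

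Choose $M$ so that the classes $p^M[v_q]$ are integral, and take $t\geq M$ large. Each $q$ is $K_t$-invariant modulo $p^M$, so there is a class
\[
\bar w=\sum_q\langle p^M[v_q],q\rangle\in H^2_c(Y_t,\cO/p^M).
\]
Its image in the direct limit over all levels at $p$ is the reduction of $p^Mw$, which is zero. Neat arithmetic subgroups of $\GL_3$ have cohomological dimension $3$ \cite{BS}. By Poincar\'e duality, $H^0_c$ and $H^1_c$ therefore vanish at every level. By Hochschild--Serre, the transition maps on $H^2_c$ are injective, and so $\bar w=0$. Now \eqref{eq:cong} gives
\[
p^M\,\Xi(w)\equiv\int_{X_t}\jmath^*\bar w\cup\Eis^0_t=0\bmod p^M.\qedhere
\]
\end{proof}

Substituting \eqref{eq:whit} into \eqref{eq:value} gives, with a constant $C'\neq0$,
\begin{equation}\label{eq:kappa}
\Xi\big(\iota_{ij}(f\otimes g)\otimes x^ly^{l'}\big)=C'\kappa(l,l')\,\mu_i^\Pi(fx^l)\,\nu_j(gy^{l'}),\qquad\kappa(l,l')=\frac{Z_\infty(l,l')}{e_\infty(l-a)e_\infty(l'-a)}.
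\end{equation}

\subsection{The factor at infinity}

The first half of the next proof adapts the comparison with symmetric squares in \cite{LW}, which is credited there to Skinner.

\begin{lemma}\label{lem:kappa}
The number $\kappa(l,l')$ is non-zero and independent of $(l,l')$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:bounded} and formula \eqref{eq:kappa} do not use the slope condition in (H). Since $\kappa$ depends only on $(\Pi_\infty,\zeta_\infty)$, we may change $p$ and the finite part of $\Pi$.

A CM newform of weight $a+2$ is ordinary and residually irreducible at every large split prime. Level raising \cite{Dia} then gives a newform of the same weight, good and ordinary at such a prime, which is special at another prime and so is not CM. A twist of its symmetric square is a RACAR with component $\Pi_\infty$, because $\Pi_\infty$ is determined by $a$ and $\omega_\Pi(-1)$. We may thus assume that the Satake parameters have valuations $-k,0,k$.

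Choose $i,j$ such that $\beta_i$ and $\beta_j'$ are units. By Lemma \ref{lem:bounded}, the left side of \eqref{eq:kappa} is then integration against a bounded measure on $\Zp^2$. By \cite[Theorem B]{LW}, the restrictions of $\mu^\Pi_i$ and $\nu_j$ to $\Zp^\times$ are also given by bounded measures; omitting the Euler factors at $\Sigma$ is convolution with a measure. A bounded measure is determined by its values on locally constant functions. So on $(\Zp^\times)^2$ the left side equals $C'\kappa(0,0)\,\mu_i^\Pi\otimes\nu_j$. By \eqref{eq:nonzero}, $\kappa(l,l')=\kappa(0,0)$ for all $l,l'$.

It remains to show $Z_\infty(a,a)\neq0$. The embedding $\jmath$ is conjugate to the upper left embedding by an element of $\mathrm{SO}_3(\Z)$. So the left side of \eqref{eq:BF} is also a Rankin--Selberg integral for $\GL_3\times\GL_2$. In that factorisation, the archimedean factor of our linear combination for $l=l'=a$ is the one occurring for $j=0$ in \cite[\S8]{LW}. It is non-zero by \cite{KS,Sun}. By \cite{JPSS}, for any $\chi,\chi'$ of the prescribed parities, a finite sum of test data at $\Sigma\cup\{p\}$ makes the finite part equal to
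\[
L(\Pi\times\chi,0)\,L(\Pi\times(\eta\chi')^{-1},1)\neq0.
\]
Now evaluate the same global integral by the right side of \eqref{eq:BF}. By the asymptotics of Whittaker functions, the factor at $\ell\in\Sigma\cup\{p\}$ can have a pole only when one of $\omega_\ell$, $\omega_\ell'$, $\omega_\ell\omega_\ell'$ lies in a finite set of characters, and this set is independent of the test data. We avoid this by giving $\chi$ and $\chi'$ large and different conductors. A non-zero number is then equal to $Z_\infty(a,a)$ times a finite one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
By \eqref{eq:kappa} and Lemma \ref{lem:kappa}, each $\mu_i^\Pi$ and each $\nu_j$ is a scalar multiple of an $L$-valued form. Enlarge $L$ to contain these scalars and $C'\kappa$, and divide $\Xi$ by $C'\kappa$.
\end{proof}

\section{The $p$-adic $L$-functions}\label{sec:padicL}

\subsection{The crystalline representation}

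By Theorems \ref{thm:six} and \ref{thm:global}, $C(\mu^\Pi)$ is a line. Let $c$ be a generator and put $w_i=w_i(c)$. Since $\sum c_i=0$, at most one $c_i$ is zero, and hence at most one $w_i$ is zero. We define a filtered $\varphi$-module $\sW$ of dimension three.
\begin{enumerate}
\item[(a)] If no $w_i$ is zero, let $\sW=\bigoplus Lw_i$.
\end{enumerate}
Otherwise suppose $w_3=0$, and put $\sW'=Lw_1\oplus Lw_2$. As $w_1+w_2\in\Fil^{2k}\sW'$, Corollary \ref{cor:HN} gives $h_1+h_2\geq2k$, that is, $h_3\leq k$.
\begin{enumerate}
\item[(b)] If $h_3<k$, the extension $\tilde\mu_3\in\sD_3$ of $\mu_3^\Pi$ is unique, hence homogeneous. Let $\sW=\sW'\oplus L\tilde\mu_3$.
\item[(c)] If $h_3=k$, let $\sW$ be the direct sum of $\sW'$ and a line with Frobenius $\beta_3$ and filtration jump $k$. We attach the zero distribution to the vectors of this line.
\end{enumerate}

In cases (a) and (b) we have $\dim\Fil^k\sW=2$ and $\Fil^{2k}\sW\neq0$, so $t_H(\sW)\geq3k=t_N(\sW)$. Apply Corollary \ref{cor:HN} to $\sW$ and to its $\varphi$-stable subspaces. It shows that $\sW$ is weakly admissible, with jumps exactly $0,k,2k$. In case (c) the same argument applied to $\sW'$ gives the same conclusion.

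By Colmez--Fontaine \cite{CF}, there is a crystalline representation $V$ with $\Dcris(V)=D:=\sW^*$. It has the weights and eigenvalues required in Theorem A. Define $\delta\in D$ by
\[
w|_{\LP^k}=\delta(w)\,\mu_i^\Pi\qquad(w\in\sW_i).
\]
Its kernel is $\Fil^k\sW=\Fil^1\sW$, so it generates $\Fil^0D$.

\subsection{The Iwasawa class}\label{sec:class}

Let $\mathscr R$ be the Robba ring over $L$, let $\mathscr E^\dagger\subset\mathscr R$ be the field of bounded elements, and write $\mathsf t=\log(1+X)$. Let $D^\dagger(V)$ be the overconvergent $(\varphi,\Gamma)$-module of $V$. By Berger \cite{Ber02,Ber08}, $\mathscr R\otimes D^\dagger(V)$ is the set of $y=\sum A_i\otimes d_i\in\mathscr R\otimes D$ such that
\begin{equation}\label{eq:berger}
\sum_iA_i(\zeta_{p^n}e^{\mathsf t/p^n}-1)\otimes\varphi^{-n}d_i\in\Fil^0\big(\Qp(\zeta_{p^n})((\mathsf t))\otimes D\big)\quad\text{for }n\gg0.
\end{equation}
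We take $(d_i)$ to be an eigenbasis, with $\varphi d_i=\beta_i^{-1}d_i$. The following criterion is of a familiar kind (cf.\ \cite{BB}). It holds for any $V$ with our weights and eigenvalues.

\begin{lemma}\label{lem:dagger}
An element $y=\sum A_i\otimes d_i$ satisfying \eqref{eq:berger} lies in $D^\dagger(V)$ if and only if $|A_i|_{\rho_N}=O(p^{h_iN})$ for each $i$.
\end{lemma}
\begin{proof}
Choose a basis of $D^\dagger(V)$ in which the matrix $P$ of $\varphi$ and its inverse have integral coefficients. Then $|P|_{\rho}\leq\rho^{-C}$ for some $C$ and all $\rho$ near $1$. Let $M$ be the matrix over $\mathscr R$ expressing this basis in terms of the $d_i$. Its $i$th row satisfies $\beta_i^{-1}\varphi(M_i)=M_iP$. We may assume that $P^{-1}$ obeys the same bound as $P$, and then
\[
|M_i|_{\rho_{N+1}}\leq p^{h_i}\rho_{N+1}^{-C}|M_i|_{\rho_N}.
\]
Since $\prod_N\rho_N>0$, the row $M_i$ has growth $O(p^{h_iN})$. This proves the necessity.

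By \eqref{eq:berger}, $\det M$ is $\mathsf t^{3k}$ times a unit of $\mathscr R$. So $|\det M|_{\rho_N}$ is comparable to $p^{3kN}$. If the $A_i$ have the stated growth, Cramer's rule and $\sum h_i=3k$ show that the coordinates of $y$ in the chosen basis are bounded.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $y\in\mathscr R\otimes D$ be the tensor corresponding to the map $w\mapsto A_w$ on $\sW$. It satisfies \eqref{eq:berger} by \eqref{eq:fil}, and it lies in $D^\dagger(V)$ by Lemma \ref{lem:dagger}. We have $\psi(A_w)=A_{w\circ\sigma}$, so homogeneity gives $\psi y=y$.

Fontaine's isomorphism $D(V)^{\psi=1}\cong\HIw(\Qp,V)$ \cite{CC} turns $y$ into a class $z$. The distribution $\mathcal L_V(z)$ has Amice transform $(1-\varphi)y$; see \cite[Theorem II.13]{Ber03} and \cite[\S3.1]{LLZ}. Since $(1-\varphi)y=(1-\varphi\psi)y$, the pairing of $\mathcal L_V(z)$ with $w\in\sW_i$ is the restriction of $w$ to $\Zp^\times$. In degrees $<k$ this is $\delta(w)\mu_i^\Pi$. The interpolation formula now follows from \eqref{eq:mu}.
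\end{proof}

\subsection{Signed measures and growth}

\begin{proof}[Proof of Theorem B]
(1) If $c_i\neq0$, then $\delta_i\neq0$. If $c_i=0$ and $h_i<k$, then $w_i\in\sN_i=0$. We are then in case (b), and again $\delta_i\neq0$. For $h_i<k$, the distribution $x^aL_i$ has the order and the interpolation property which characterise the $p$-adic $L$-function in \cite[Theorem A]{DR}.

(2) The ring $\Lambda=\cO[[\Zp^\times]]\otimes L$ is a finite product of principal ideal domains, and $\HIw(\Qp,V)$ is finitely generated of rank three over each factor. So it is free of rank three modulo torsion, and $\mathcal L_V$ kills the torsion. Let $M_V$ be the matrix of $\mathcal L_V$ in a basis of the free quotient, and let the $L^{(r)}\in\Lambda$ be the coordinates of $z$. They are not all zero, by \eqref{eq:nonzero}.

(3) The non-zero $L_i$ are linearly independent over $L$. Indeed, evaluate a relation $\sum e_iL_i=0$ at a character of conductor $p^n$ and the right parity, for each $n\geq2$. By \eqref{eq:nonzero} we get $\sum_{\delta_i\neq0}e_i\beta_i^{-n}=0$. So $e_i=0$ whenever $\delta_i\neq0$, and at most one term remains.

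If $\zeta$ has order $p^n$ with $n\geq2$, then $\one_{\Zp^\times}\zeta^x$ is a combination of characters of $\Zp$ of the same order. So the vanishing in \eqref{eq:fil} persists at levels $n\geq2$ after restricting to $\Zp^\times$. If all three $L_i$ are non-zero, Lemma \ref{lem:zeros} shows that their orders add up to at least $3k=\sum h_i$. None of them can then have order less than $h_i$.

Suppose instead that $L_3=0$. Then either we are in case (c), or $w_3$ is a non-zero homogeneous distribution supported at $0$. In the latter case $\beta_3$ is a power of $p$. As the complex absolute value of $\alpha_3$ lies strictly between $p^{-1/2}$ and $p^{1/2}$ \cite{JS81}, this forces $\alpha_3=1$. Either way $h_1+h_2=2k$. Now apply Lemma \ref{lem:zeros} to $L_1,L_2$, with $m_n=2k$ for $n\ge2$.

Finally, an $L$-analytic function on the open disc with finitely many zeros is bounded. Since $h_i>0$, the last assertion follows.
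\end{proof}

\section{Duality and the Hodge parameter}\label{sec:dual}

\subsection{Uniqueness}

\begin{proposition}\label{prop:unique}
If $(V,\delta,z)$ has the properties in Theorem A, then $c(V)$ is the line $C(\mu^\Pi)$.
\end{proposition}
\begin{proof}
Write $D=\Dcris(V)$ and $\Fil^{2k}D^*=L(w_1+w_2+w_3)$ as in the introduction. Then $c(V)$ is represented by $c=(\delta(w_i))_i$. This vector is non-zero. Otherwise the $w_i$ would span a $\varphi$-stable subspace lying between $\Fil^{2k}D^*$ and $\Fil^kD^*$. It would be a line with $t_H=2k$ or a plane with $t_H=3k$. Both contradict weak admissibility, since $0<h_i<2k$.

Let $y\in D(V)^{\psi=1}$ correspond to $z$. The weights of $V$ are non-negative and $V$ has no trivial quotient. So $y$ lies in the Wach module \cite[Appendix A]{Ber03}. In particular $y\in D^\dagger(V)$, and its coordinates converge on the whole open disc. By Lemma \ref{lem:dagger}, pairing $y$ with $w_i$ gives the Amice transform of some $y_i\in\sD_i$, which is homogeneous since $\psi y=y$.

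By \eqref{eq:berger}, $\sum Jy_i$ vanishes on $\zeta^xx^l$ for $l<2k$ and $\zeta$ of large order. It is invariant under $\sigma$, so it is zero. The form $y_i-c_i\mu_i^\Pi$ on $\LP^k$ is homogeneous and vanishes on $\Zp^\times$, so it is supported at $0$. We have $\beta_i\neq p^l$ for $l<k$, by the bound of \cite{JS81}. Hence this form is zero, and $c\in C(\mu^\Pi)$.
\end{proof}

\subsection{Twists and duals}

\begin{proposition}\label{prop:twist}
For every Dirichlet character $\eta_0$ of conductor prime to $p$, we have $c(\Pi\times\eta_0)=c(\Pi)=c(\Pi^\vee)$.
\end{proposition}
\begin{proof}
Let $\eta$ and $\nu$ be as in Section \ref{sec:eis}. The triple $\nu$ is obtained from $\mu^{\Pi^\vee\times\eta}$ by a linear combination of the substitutions $x\mapsto\gamma x$, with $\gamma\in\Zp^\times$. These preserve $\sD'_j$ and $\sN_j'$ and commute with $\theta_j'$. So $C(\mu^{\Pi^\vee\times\eta})\subset C(\nu)$. By Theorem \ref{thm:six} both are lines, and $C(\nu)=C(\mu^\Pi)$. Thus $c(\Pi)=c(\Pi^\vee\times\eta)$.

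Choose $\eta$ so that neither $\eta$ nor $\eta\eta_0$ has $p$-power order. Applying the last equality to the pair $(\Pi\times\eta_0,\eta\eta_0)$ gives $c(\Pi\times\eta_0)=c(\Pi^\vee\times\eta)=c(\Pi)$. The same invariance for $\Pi^\vee$ gives $c(\Pi^\vee)=c(\Pi^\vee\times\eta)=c(\Pi)$.
\end{proof}

\begin{remark}
Suppose that no coordinate of $c(\Pi)$ vanishes. Then the representation attached to $\Pi^\vee$ is $V^*(2k)$, since dualising does not change the Hodge parameter. By the functional equation, its Iwasawa class interpolates the critical values of $\Pi$ in the right half of the critical strip.

Suppose instead that $\Pi$ is a twist of the symmetric square of a modular form, with $\alpha_1\alpha_3=\alpha_2^2$. By Proposition \ref{prop:twist}, $c(\Pi)$ is fixed by the exchange of $1$ and $3$. It is therefore $[1:-2:1]$ or $[1:0:-1]$. The first is the parameter of the symmetric square of the local Galois representation of the form. We have not excluded the second.
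\end{remark}

Propositions \ref{prop:unique} and \ref{prop:twist} together prove Theorem C.

\end{document}
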